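# An eighth-power law for the free energy of directed polymers in anticorrelated environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Brownian directed polymer in a Gaussian environment that is white in time and has spatial covariance $Q$. When $\int Q=0$, the usual high-temperature term of order $\beta^4$ is absent from the free energy. We prove that if the primitive $F$ of $Q$ is square integrable, then the gap between the annealed and quenched free energies is asymptotic to $\beta^8(\int F^2)^2/24$. We find the corresponding asymptotics for all positive moment exponents and for the upper tail, and we treat borderline covariances, where logarithmic corrections appear. For fractional Gaussian noise with Hurst parameter $H$, the free energy exponent is $\min(2/H,8)$.

## 1. Introduction

For a directed polymer in one space dimension, the gap between the annealed and quenched free energies is normally of order $\beta^4$ at high temperature. Its coefficient is governed by the integral of the covariance of the environment. That integral vanishes if the environment is a spatial gradient, or if it has no long waves. Such environments are called hyperuniform, and one might expect a weakly coupled polymer not to feel them. We show that the gap persists at order $\beta^8$, and we compute its coefficient; see (1.2) and Corollary 6.3.

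We work with the model of Rovira and Tindel [18]. Let $Q\not\equiv0$ be a real, continuous, positive definite function on $\mathbb R$. Let $W$ be a centered Gaussian field with $\mathbb E W(s,x)W(t,y)=(s\wedge t)Q(x-y)$. The normalized partition function is
$$
Z_t=E_0\exp\Big(\beta\int_0^tW(ds,B_s)-\tfrac12\beta^2Q(0)t\Big),
$$
where $E_0$ averages over a standard Brownian motion $B$. The free energy and the moment exponents are
$$
\psi(\beta^2Q)=\lim_{t\to\infty}\frac1t\,\mathbb E\log Z_t,\qquad
\gamma_q(\beta^2Q)=\lim_{t\to\infty}\frac1t\log\mathbb EZ_t^q,\quad q>0. \tag{1.1}
$$
Since $\mathbb EZ_t=1$, the gap is $-\psi$.

Put $F(x)=\int_0^xQ$. We prove that if $F\in L^2(\mathbb R)$, then
$$
\psi(\beta^2Q)\sim-\frac{\beta^8}{24}\Big(\int_{\mathbb R}F(x)^2\,dx\Big)^2\qquad\text{as }\beta\to0. \tag{1.2}
$$
The same proof shows that if $Q$ is integrable and $\int Q>0$, then
$$
\psi(\beta^2Q)\sim-\frac{\beta^4}{24}\Big(\int_{\mathbb R}Q(x)\,dx\Big)^2. \tag{1.3}
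$$
These two formulas cover every covariance with $\int|x|^{1/2}|Q(x)|\,dx<\infty$. Indeed, $\int Q\ge0$ by positive definiteness. If $\int Q=0$, then $F(x)=-\int_x^\infty Q$, and Minkowski's inequality gives $F\in L^2$.

Both formulas are cases of a more general statement. Let $S(x)=\int_{-x}^xF^2$. We make one of the following assumptions, each of which defines a length $L=L(\beta)$ that tends to infinity as $\beta\to0$.

* **(A)** $F$ is eventually positive and slowly varying at $+\infty$, and $L$ solves $2\beta^2LF(L)=1$.
* **(B)** $S$ is slowly varying at $+\infty$, and $L$ solves $\beta^4LS(L)=1$.

Our main result is that, in either case,
$$
L^2\psi(\beta^2Q)\to-\frac1{24},\qquad L^2\gamma_q(\beta^2Q)\to\frac{q^3-q}{24}\quad\text{for all }q>0. \tag{1.4}
$$
Corollary 6.4 deduces the asymptotics of the upper tail rate function. Example 6.7 treats fractional Gaussian noise for all Hurst parameters, where the behavior changes at $H=1/4$.

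In case (B), the environment viewed at scale $L$ tends to zero as a distribution. Its second order effects survive, and they act as a white noise. The coefficient in (1.2) comes from an elementary identity. If $V=h'$ and $g'=-h$, then
$$
(e^g)''+Ve^g=h^2e^g.
$$
We use this identity to replace the oscillating covariance $V$ by the nonnegative function $h^2$ in the quadratic variation of the partition function.

Earlier results on the free energy concern the first order regime. For the present model with $Q\ge0$, Lacoin [13] proved that $-\psi$ has order $\beta^4$ when $Q$ is integrable, and he found its order for nonintegrable power-law tails. For the lattice model with independent weights, Nakashima [15] found the exact coefficient of $\beta^4$ by comparison with the stochastic heat equation. Formula (1.3) is the counterpart of his theorem, and we follow his plan of combining a scaling limit with finite-volume bounds. Recent work on correlated environments includes [4, 9], and sharp bounds for the planar lattice model are in [5]. To our knowledge, the asymptotics in case (B) are new. For $q=2$ and rapidly decaying $Q$, they agree with Simon's expansion [19] for a weakly bound state.

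It is known that a vanishing noise can generate a white noise on finite time intervals. Hairer [12] proved that the KPZ equation driven by a small multiple of a mollified derivative of white noise converges to the standard KPZ equation. Parekh [17] gave an approach through moments, and Gerencsér and Toninelli [11] obtained a related Gaussian limit. Our Theorem 5.2 is a result of this kind, under hypotheses weak enough to include all of case (B). A finite-time limit does not determine (1.1), where $t\to\infty$ comes first. We exchange the limits using hypercontractive estimates and coarse graining. The constants in (1.4) then come from the theorems of Amir, Corwin and Quastel [2] and Das and Tsai [10].

## 2. Preliminaries

### 2.1. Tools for partition functions

A *covariance* is a real, continuous, positive definite function $V$ on $\mathbb R$. From now on $\beta$ is absorbed into the covariance, and $W$ is the field associated with $V$. We write $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and $\langle f,g\rangle$ for the integral of $fg$. Quadratic variation is denoted by $[\,\cdot\,]$. The letter $C$ stands for finite constants that need not be the same at each occurrence.

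For a continuous path $B$, let
$$
e_{s,t}(B)=\exp\Big(\int_s^tW(dr,B_r)-\tfrac12V(0)(t-s)\Big).
$$
Let $Z_{s,t}(y,x)$ be $p_{t-s}(x-y)$ times the average of $e_{s,t}$ over Brownian bridges from $(s,y)$ to $(t,x)$. These kernels have mean $p_{t-s}(x-y)$, satisfy the Chapman–Kolmogorov equation, and are independent over disjoint time intervals. Their law is invariant under translations and time reversal. We have $Z_t=\int Z_{0,t}(0,x)\,dx$, and we write $Z_t^V$ when the covariance needs to be displayed.

Given a bounded continuous $u_0\ge0$, set
$$
u(t,x)=\int u_0(y)Z_{0,t}(y,x)\,dy,\qquad U_t(x,y)=u(t,x)u(t,y).
$$
If $u_0\equiv1$, then $u(t,x)$ has the law of $Z_t$. Let $B,B'$ be independent Brownian motions started at $x,y$. A Gaussian computation gives
$$
\mathbb EU_t(x,y)=E_{x,y}\big[e^{A_t}u_0(B_t)u_0(B_t')\big],\qquad A_t=\int_0^tV(B_s-B_s')\,ds. \tag{2.1}
$$

The field $u$ solves the Itô equation $du=\frac12\partial_x^2u\,dt+u\,W(dt,x)$. We use this in two weak forms. For $\varphi\in C_c^2(\mathbb R)$ and $\Psi\in C_c^2(\mathbb R^2)$, the processes
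$$
M_t(\varphi)=\langle u(t),\varphi\rangle-\langle u_0,\varphi\rangle-\frac12\int_0^t\langle u(s),\varphi''\rangle\,ds, \tag{2.2}
$$
$$
N_t(\Psi)=\langle U_t,\Psi\rangle-\langle U_0,\Psi\rangle-\int_0^t\big\langle U_s,\tfrac12\Delta\Psi+V(x-y)\Psi\big\rangle\,ds \tag{2.3}
$$
are continuous martingales, and
$$
[M(\varphi)]_t=\int_0^t\big\langle U_s,V(x-y)\varphi(x)\varphi(y)\big\rangle\,ds. \tag{2.4}
$$
These facts follow by applying Itô's formula to $e_{0,t}(B)\varphi(B_t)$ and $e_{0,t}(B)e_{0,t}(B')\Psi(B_t,B_t')$, and then averaging over the paths. Since $V$ is bounded, the processes above have finite moments of all orders.

We will repeatedly use the following form of Jensen's inequality. Call $Y$ a *mixture of copies of* $X>0$ if $Y=\int X_a\,m(da)$, where each $X_a$ has the law of $X$, and $m$ is a random probability measure independent of the family $(X_a)$. In that case,
$$
\mathbb E\log Y\ge\mathbb E\log X,\qquad
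\mathbb EY^q\ge\mathbb EX^q\ \ (0<q<1),\qquad
\mathbb EY^q\le\mathbb EX^q\ \ (q>1). \tag{2.5}
$$

**Lemma 2.1.** *The limits $\psi(V)$ and $\gamma_q(V)$ exist and have the following properties.*

1. *For every $T>0$, we have $T\psi(V)\ge\mathbb E\log Z_T$. Also $T\gamma_q(V)\ge\log\mathbb EZ_T^q$ if $q<1$, and the reverse inequality holds if $q>1$.*
2. *If $V_L(x)=L^2V(Lx)$, then $\psi(V_L)=L^2\psi(V)$ and $\gamma_q(V_L)=L^2\gamma_q(V)$.*
3. *If $V_1,V_2$ are covariances, then $\psi(V_1)-\frac12V_2(0)\le\psi(V_1+V_2)\le\psi(V_1)$.*

*Proof.* Given the environment up to time $t$, the ratio $Z_{t+s}/Z_t$ is a mixture of copies of $Z_s$. Existence of the limits and part 1 follow from (2.5) and Fekete's lemma. Part 2 is Brownian scaling.

For part 3, write the field as a sum of two independent fields. Given the first, $Z_t^{V_1+V_2}/Z_t^{V_1}$ has mean one. It is also a mixture of copies of a lognormal variable whose logarithm has mean $-V_2(0)t/2$. Now apply Jensen's inequality and (2.5). ∎

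### 2.2. Hypercontractivity

Let $T_\rho$ be the Ornstein–Uhlenbeck operator on the Gaussian space of $W$, which multiplies the $j$th chaos by $\rho^j$. Write $\|X\|_a=(\mathbb EX^a)^{1/a}$ for $X>0$ and $a\ne0$. Nelson's inequality [16] states that
$$
\|T_\rho X\|_k\le\|X\|_2\qquad\text{if }k\ge2\text{ and }\rho^2\le\frac1{k-1}.
$$
Borell's reverse inequality [8] states that
$$
\|T_\rho X\|_b\ge\|X\|_a\qquad\text{if }b<a<1\text{ and }\rho^2\le\frac{1-a}{1-b}.
$$
The use of Nelson's inequality in the next lemma follows Lê [14].

**Lemma 2.2.** *For every covariance $V$ and every $k\ge2$,*
$$
\|Z_t^V\|_k\le\|Z_t^{(k-1)V}\|_2,\qquad \mathbb E\big[1/Z_t^V\big]\le\mathbb E\big(Z_t^{4V}\big)^2.
$$

*Proof.* For $K\ge1$, construct $Z_t^{KV}$ from the field $\sqrt K\,W$. Then $T_{1/\sqrt K}Z_t^{KV}=Z_t^V$, which gives the first bound.

Let $X=Z_t^{4V}$. Borell's inequality gives $\|Z_t^V\|_{-1}\ge\|X\|_{1/2}$. Hölder's inequality gives $1=\mathbb EX\le(\mathbb EX^{1/2})^{2/3}(\mathbb EX^2)^{1/3}$. Hence $\|X\|_{1/2}\ge1/\mathbb EX^2$. ∎

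### 2.3. Results on the stochastic heat equation

Let $\xi$ be space–time white noise. The equation
$$
v(t,x)=p_t*u_0(x)+\int_0^t\!\!\int p_{t-s}(x-y)v(s,y)\,\xi(ds\,dy) \tag{2.6}
$$
has a unique predictable solution with $\sup_{t\le T,x}\mathbb Ev(t,x)^2<\infty$ for all $T$. It is given by a Wiener chaos series, so its law is unique as well.

The solution has the form $v(t,x)=\int u_0(y)\mathcal Z_{0,t}(y,x)\,dy$. The kernels $\mathcal Z_{s,t}$ are positive, satisfy the Chapman–Kolmogorov equation, and are independent over disjoint time intervals. The law of $\mathcal Z_{s,t}(y,x)/p_{t-s}(x-y)$ depends only on $t-s$; see [1]. Let $\mathcal W_{t-s}$ have this law. All its positive moments are finite.

By [2] and [10], respectively, as $t\to\infty$,
$$
\frac1t\log\mathcal W_t\to-\frac1{24}\quad\text{in probability}, \tag{2.7}
$$
$$
\frac1t\log\mathbb E\mathcal W_t^q\to\frac{q^3-q}{24}\quad\text{for every }q>0. \tag{2.8}
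$$

## 3. Moment estimates

In this section, $V$ is a covariance having a primitive $f$ such that
$$
\int_{-1}^1f(x)^2\,dx\le\Lambda. \tag{3.1}
$$
All constants depend on $V$ only through $\Lambda$. Positive definiteness lets us dispense with any assumption away from the origin.

Let $Y=B-B'$, and let $\tau$ be its exit time from $(-1,1)$. Put $G(x)=\int_0^xf$, so that $|G(x)-G(y)|\le C|x-y|^{1/2}$ on $[-1,1]$. When $|Y_0|<1$, Itô's formula gives
$$
A_{t\wedge\tau}=G(Y_{t\wedge\tau})-G(Y_0)-I_t,\qquad I_t=\int_0^{t\wedge\tau}f(Y_s)\,dY_s. \tag{3.2}
$$
We have $[I]_t\le J_t:=2\int_0^t(f^21_{[-1,1]})(Y_s)\,ds$. The density of $Y_s$ is at most $s^{-1/2}$, so for every starting point,
$$
EJ_t\le C\sqrt t. \tag{3.3}
$$

**Lemma 3.1.** *For every $k\ge2$, there is $C=C(k,\Lambda)$ such that*
$$
\mathbb EZ_t^k+\mathbb EZ_t^{-1}\le Ce^{Ct}\qquad\text{for all }t\ge0.
$$
*In particular, $\mathbb Eu(t,x)^k\le Ce^{Ct}\|u_0\|_\infty^k$ and $\psi(V)\ge-C$.*

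*Proof.* Fix $K\ge1$ and let $m(t)=\mathbb E(Z_t^{KV})^2$. By Lemma 2.2, it suffices to prove that $m(t)\le Ce^{Ct}$.

The function $m$ is finite, and it is nondecreasing because $Z^{KV}$ is a martingale. By (2.1) and the Cauchy–Schwarz inequality,
$$
E_{x,y}e^{KA_t}\le E_{0,0}e^{KA_t}=m(t). \tag{3.4}
$$
The Markov property then gives $m(t+s)\le m(t)m(s)$. So we need only bound $m(t_0)$ for some $t_0=t_0(K,\Lambda)>0$.

By (3.3) and Khasminskii's lemma, $Ee^{8K^2J_t}\le2$ for small $t$. The Cauchy–Schwarz inequality and the exponential martingale of $-4KI$ give
$$
Ee^{-2KI_t}\le\big(Ee^{8K^2[I]_t}\big)^{1/2}.
$$
Thus (3.2) implies $E_{0,0}e^{2KA_{t\wedge\tau}}\le C$ for small $t$. By the strong Markov property and (3.4),
$$
\begin{aligned}
m(t)&\le E_{0,0}\big[e^{KA_t};\tau>t\big]+m(t)\,E_{0,0}\big[e^{KA_\tau};\tau\le t\big]\\
&\le C+C\,P_{0,0}(\tau\le t)^{1/2}m(t).
\end{aligned}
$$
Choose $t_0$ so small that the last coefficient of $m(t_0)$ is at most $1/2$. ∎

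**Lemma 3.2.** *Fix $u_0$ and $0<\delta<T$. Then $\mathbb E|u(t,x)-u(t,y)|^2\to0$ as $|x-y|\to0$, uniformly in $x$, in $t\in[\delta,T]$, and in $V$ satisfying (3.1).*

*Proof.* By (3.2) and (3.3), $A_s\to0$ in probability as $s\to0$, uniformly in $V$ and in $|Y_0|\le1/2$. By (3.4) with $K=2$, the variables $e^{A_s}$, $s\le1$, are bounded in $L^2$. Hence there is a function $\eta$, independent of $V$, such that $\eta(0+)=0$ and
$$
E_{x,y}|e^{A_s}-1|\le\eta(s)\qquad\text{for }|x-y|\le1/2.
$$

Let $R_t=\mathbb EU_t$, which is uniformly bounded for $t\le T$. For $s\le\delta\le t$, formula (2.1) gives
$$
R_t(x,y)=E_{x,y}\big[e^{A_s}R_{t-s}(B_s,B_s')\big].
$$
On $|x-y|\le1/2$, this differs by at most $C\eta(s)$ from $E_{x,y}R_{t-s}(B_s,B_s')$. The latter function has Lipschitz constant at most $Cs^{-1/2}$. Therefore
$$
R_t(x,x)+R_t(y,y)-2R_t(x,y)\le C\eta(s)+Cs^{-1/2}|x-y|.
$$
Take $s=|x-y|$. ∎

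## 4. Second order terms

We call a sequence of covariances $\{V_n\}$ *admissible* if
$$
V_n=w_n+h_n',
$$
where $w_n\ge0$ is continuous, $h_n\in C^1(\mathbb R)$, and for every $r>0$,
$$
\int_{-r}^r|h_n|\to0,\qquad\int_{-r}^r(w_n+h_n^2)\to1. \tag{4.1}
$$
The primitives $h_n(x)+\int_0^xw_n$ then satisfy (3.1) with a common $\Lambda$. So the estimates of Section 3 are uniform in $n$.

In this section and the next, we fix an admissible sequence and an initial condition $u_0$. We write $u_n$ and $M^n$ for the corresponding processes.

**Theorem 4.1.** *For every $\varphi\in C_c^\infty(\mathbb R)$ and $T>0$,*
$$
\mathbb E\sup_{t\le T}\Big|[M^n(\varphi)]_t-\int_0^t\langle u_n(s)^2,\varphi^2\rangle\,ds\Big|\to0.
$$

**Remark 4.2.** Suppose that $w_n=0$. The variance of $\langle W(1,\cdot),\varphi\rangle$ is then $-\iint h_n(x-y)\varphi'(x)\varphi(y)\,dx\,dy$, which tends to zero. So the driving noise disappears, while the quadratic variation that it produces does not.

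*Proof of Theorem 4.1.* We omit the index $n$. Define
$$
g(x)=-\int_0^xh,\qquad\chi=e^g-1,\qquad\kappa=(w+h^2)e^g.
$$
Then $\chi\in C^2$, and differentiation gives
$$
\chi''+V\chi=\kappa-V. \tag{4.2}
$$
By (4.1), $\chi\to0$ locally uniformly and $\chi'\to0$ in $L^1_{\rm loc}$. Moreover,
$$
\kappa\ge0,\qquad\int_{-r}^r\kappa\to1\quad\text{for every }r>0. \tag{4.3}
$$

Let $\Phi(x,y)=\varphi(x)\varphi(y)$. In products with $\Phi$ and its derivatives, the functions $\chi,\chi',\kappa,V$ are evaluated at $x-y$. For $\Psi=\chi\Phi$, identity (4.2) gives
$$
\tfrac12\Delta\Psi+V\Psi=(\kappa-V)\Phi+\mathcal E,\qquad
\mathcal E=\chi'(\partial_x-\partial_y)\Phi+\tfrac12\chi\Delta\Phi.
$$
Note that $\|\mathcal E\|_{L^1(\mathbb R^2)}\to0$. Let $X_t=\langle U_t,\Psi\rangle$ and $N=N(\Psi)$. By (2.3) and (2.4),
$$
X_t=X_0+N_t+D_t,\qquad
D_t=\int_0^t\langle U_s,\kappa\Phi+\mathcal E\rangle\,ds-[M(\varphi)]_t. \tag{4.4}
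$$

We first show that $X$ is small. For $t\le T$, we have $|\varphi|\le Cp_{T+1-t}$. The process $\langle u(t),p_{T+1-t}\rangle$ is the martingale with terminal value $u(T+1,0)$. By Doob's inequality and Lemma 3.1, $\sup_{t\le T}\langle u(t),|\varphi|\rangle$ is bounded in $L^4$. Since $\chi\to0$ locally uniformly,
$$
\mathbb E\sup_{t\le T}X_t^2\to0. \tag{4.5}
$$

Next, the total variation $|D|_T$ of $D$ on $[0,T]$ is bounded in $L^2$. For the integral in (4.4), this follows from Lemma 3.1 and the boundedness of $\|\kappa\Phi+\mathcal E\|_{L^1}$. The other term is increasing, and the Burkholder and Doob inequalities give
$$
\mathbb E[M(\varphi)]_T^2\le C\,\mathbb EM_T(\varphi)^4.
$$
The right side is bounded by (2.2) and Lemma 3.1.

Itô's formula for $X^2$ now yields
$$
\begin{aligned}
\mathbb E[N]_T&=\mathbb EX_T^2-X_0^2-2\,\mathbb E\int_0^TX_s\,dD_s\\
&\le\mathbb EX_T^2+2\,\mathbb E\Big(|D|_T\sup_{t\le T}|X_t|\Big)\to0.
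\end{aligned}
$$
Together with (4.4) and (4.5), this gives $\mathbb E\sup_{t\le T}|D_t|\to0$. The contribution of $\mathcal E$ also tends to zero. Hence
$$
\mathbb E\sup_{t\le T}\Big|[M(\varphi)]_t-\int_0^t\langle U_s,\kappa\Phi\rangle\,ds\Big|\to0. \tag{4.6}
$$

Finally, write $\langle U_s,\kappa\Phi\rangle=\int\kappa(z)H_s(z)\,dz$, where
$$
H_s(z)=\int u(s,x)u(s,x-z)\varphi(x)\varphi(x-z)\,dx.
$$
The function $H_s$ vanishes outside a fixed compact set, and $\mathbb E|H_s(z)|\le C$. By Lemmas 3.1 and 3.2, $\mathbb E|H_s(z)-H_s(0)|\to0$ as $z\to0$, uniformly in $n$ and $s\in[\delta,T]$. It follows from (4.3) that
$$
\limsup_n\int_0^T\mathbb E\big|\langle U_s,\kappa\Phi\rangle-H_s(0)\big|\,ds\le C\delta.
$$
Since $H_s(0)=\langle u(s)^2,\varphi^2\rangle$ and $\delta$ is arbitrary, the theorem follows from (4.6). ∎

## 5. Relative compactness and the scaling limit

Let $\mathcal M$ be the space of nonnegative Radon measures on $\mathbb R$ with the vague topology. We identify $u_n(t)$ with the measure $u_n(t,x)\,dx$.

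**Lemma 5.1.** *The laws of $u_n$ are relatively compact on $C([0,\infty),\mathcal M)$.*

*Proof.* It suffices to prove tightness of $\langle u_n(\cdot),\varphi\rangle$ for each $\varphi\in C_c^\infty$. By Lemma 3.1, the processes
$$
\int_0^t\langle u_n(s),\varphi''\rangle\,ds\qquad\text{and}\qquad\int_0^t\langle u_n(s)^2,\varphi^2\rangle\,ds
$$
have derivatives bounded in $L^2(\Omega\times[0,T])$. They are therefore tight. By Theorem 4.1, $[M^n(\varphi)]$ is tight. Since $M^n(\varphi)$ is a Brownian motion run with this clock, it is also tight. Now use (2.2). ∎

We identify the limit through its martingale problem, as in Bertini and Giacomin [6].

**Theorem 5.2.** *Let $v$ solve (2.6). For every $t>0$, $x\in\mathbb R$ and $\varphi\in L^1(\mathbb R)$,*
$$
u_n(t,x)\to v(t,x),\qquad\langle u_n(t),\varphi\rangle\to\langle v(t),\varphi\rangle
$$
*in law. The absolute moments of every positive order also converge.*

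*Proof.* Pass to a subsequence along which $u_n$ converges in law to a measure-valued process $\nu$. Let $\zeta_\varepsilon$ be a smooth probability density supported in $[-\varepsilon,\varepsilon]$. By Lemma 3.2,
$$
\lim_{\varepsilon\to0}\ \sup_{n}\ \sup_{\delta\le t\le T,\ x\in\mathbb R}\mathbb E\big|u_n(t)*\zeta_\varepsilon(x)-u_n(t,x)\big|^2=0. \tag{5.1}
$$
By Fatou's lemma, $\nu_t*\zeta_\varepsilon(x)$ is Cauchy in $L^2(\Omega)$ as $\varepsilon\to0$, uniformly on $[\delta,T]\times\mathbb R$. Its limit $\tilde v(t,x)$ has a predictable version and is a density for $\nu_t$. By Lemma 3.1, $\sup_{t\le T,x}\mathbb E\tilde v(t,x)^2<\infty$.

For $\varphi\in C_c^\infty$, define $M(\varphi)$ from $\nu$ by (2.2). Both $M_t(\varphi)$ and
$$
K_t^\varepsilon=\int_0^t\big\langle(\nu_s*\zeta_\varepsilon)^2,\varphi^2\big\rangle\,ds
$$
are continuous functionals of $\nu$. When evaluated at $u_n$, they are bounded in every $L^k$. In particular, $M(\varphi)$ is a martingale in the filtration of $\nu$.

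Let $s<t$, and let $\Theta$ be a bounded continuous functional of the path up to time $s$. Apply the martingale property of $M^n(\varphi)^2-[M^n(\varphi)]$ and let $n\to\infty$. Theorem 4.1 and (5.1) give
$$
\lim_{\varepsilon\to0}\mathbb E\Big[\Theta\big(M_t(\varphi)^2-M_s(\varphi)^2-K_t^\varepsilon+K_s^\varepsilon\big)\Big]=0.
$$
Consequently,
$$
[M(\varphi)]_t=\int_0^t\langle\tilde v(s)^2,\varphi^2\rangle\,ds.
$$

Thus $M$ extends to a continuous orthogonal martingale measure with intensity $\tilde v^2\,ds\,dx$, in the sense of [20]. Take an independent white noise $\xi'$ on an extension of the probability space, and put
$$
\xi=1_{\{\tilde v>0\}}\tilde v^{-1}M+1_{\{\tilde v=0\}}\xi'.
$$
By Lévy's characterization, $\xi$ is a white noise, and $M=\tilde v\,\xi$.

The second moment bound allows us to extend (2.2) to the time-dependent test functions $(s,y)\mapsto p_{t-s}*\zeta_\varepsilon(x-y)$. Letting $\varepsilon\to0$ shows that $\tilde v$ solves (2.6). Every subsequential limit therefore has the law of $v$.

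This proves convergence of $\langle u_n(t),\varphi\rangle$ for $\varphi\in C_c^\infty$. Point values converge by (5.1). General $\varphi\in L^1$ are handled by approximation, since Lemma 3.1 bounds the $L^k$ norm of $\langle u_n(t),\varphi\rangle$ by $C\|\varphi\|_{L^1}$. The same lemma gives the uniform integrability needed for the moments. ∎

## 6. Convergence of the free energy

Lemma 2.1 bounds each $\gamma_q$ on one side by a finite-time quantity. For the other side, we use a version of the fractional moment bound of Comets and Vargas [3]. We first average out the environment on short intervals between the blocks. This avoids any supremum over starting points, so Theorem 5.2 is all that we need from the scaling limit.

For $T>0$ and $z\in\mathbb Z$, define
$$
\Xi_T(z)=\iint p_1(y)Z_{0,T}(y,x)p_1(x-z)\,dy\,dx.
$$
Its mean is $p_{T+2}(z)$.

**Lemma 6.1.** *For every covariance $V$ and every $T>0$,*
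$$
(T+2)\gamma_q(V)\le\log\Big(2^q\sum_{z\in\mathbb Z}\mathbb E\,\Xi_T(z)^q\Big)\qquad\text{if }0<q<1,
$$
$$
(T+2)\gamma_q(V)\ge\log\big(2^{-q}\,\mathbb E\,\Xi_T(0)^q\big)\qquad\text{if }q>1.
$$

*Proof.* Let $Z^{(j)}$ be the kernel of the time interval $[(j-1)(T+2)+1,\ j(T+2)-1]$. Let $\widehat Z$ be the conditional expectation of $Z_{m(T+2)}$ given the noise in these intervals, for $1\le j\le m$. Then
$$
\widehat Z=\int p_1(y_1)\prod_{j=1}^mZ^{(j)}(y_j,x_j)\prod_{j=1}^{m-1}p_2(y_{j+1}-x_j)\,dx\,dy.
$$
By conditional Jensen, $\mathbb EZ_{m(T+2)}^q\le\mathbb E\widehat Z^q$ for $q<1$. The inequality is reversed for $q>1$.

Poisson summation shows that $\sum_{z\in\mathbb Z}p_s(z-a)\in[\frac12,2]$ for all $s\ge\frac12$ and $a\in\mathbb R$. We also have
$$
p_1(x-z)p_1(y-z)=p_2(y-x)\,p_{1/2}\Big(z-\frac{x+y}2\Big).
$$
So each $p_2(y_{j+1}-x_j)$ is within a factor $2$ of $\sum_{z_j}p_1(x_j-z_j)p_1(y_{j+1}-z_j)$. Likewise, the constant $1$ is within a factor $2$ of $\sum_{z_m}p_1(x_m-z_m)$. It follows that $\widehat Z$ is within a factor $2^m$ of
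$$
\sum_{z_1,\dots,z_m\in\mathbb Z}\ \prod_{j=1}^m\iint p_1(y-z_{j-1})Z^{(j)}(y,x)p_1(x-z_j)\,dy\,dx,
$$
where $z_0=0$. The factors in each product are independent, and the $j$th has the law of $\Xi_T(z_j-z_{j-1})$.

For $q<1$, use $(\sum a_i)^q\le\sum a_i^q$. For $q>1$, keep only the term in which all $z_j$ vanish. Take expectations and let $m\to\infty$. ∎

**Theorem 6.2.** *If $\{V_n\}$ is admissible, then*
$$
\psi(V_n)\to-\frac1{24},\qquad\gamma_q(V_n)\to\frac{q^3-q}{24}\quad\text{for every }q>0.
$$

*Proof.* Fix $T$. Let $\mathcal Z_T=\int\mathcal Z_{0,T}(y,0)\,dy$, and define $\Xi_T^\infty(z)$ as above with $\mathcal Z_{0,T}$ in place of $Z_{0,T}$. Apply Theorem 5.2 with $u_0\equiv1$ and with $u_0=p_1$. It shows that $Z_T^{V_n}\to\mathcal Z_T$ and $\Xi_T(z)\to\Xi_T^\infty(z)$ in law, with convergence of all positive moments.

The variable $\mathcal Z_T$ is a mixture of copies of $\mathcal W_T$. By the Chapman–Kolmogorov equation, given the noise in $[0,T]$, the ratio
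$$
\mathcal Z_{-1,T+1}(0,z)\big/\Xi_T^\infty(z)
$$
is a mixture of copies of $\mathcal W_1\mathcal W_1'$, where $\mathcal W_1'$ is an independent copy of $\mathcal W_1$. Hence (2.5) gives
$$
(\mathbb E\mathcal W_1^q)^2\,\mathbb E\,\Xi_T^\infty(z)^q\le p_{T+2}(z)^q\,\mathbb E\mathcal W_{T+2}^q\qquad(q<1), \tag{6.1}
$$
with the reverse inequality for $q>1$.

Suppose that $q<1$. We have $\mathbb E\,\Xi_T(z)^q\le p_{T+2}(z)^q$, and the sum of these bounds over $z$ is at most $C_q\sqrt{T+2}$. So we may pass to the limit inside the sum in Lemma 6.1. Combining that lemma with Lemma 2.1, (2.5) and (6.1), we obtain
$$
\frac{\log\mathbb E\mathcal W_T^q}{T}\le\liminf_n\gamma_q(V_n)\le\limsup_n\gamma_q(V_n)\le\frac{\log\big(C_q\sqrt{T+2}\ \mathbb E\mathcal W_{T+2}^q\big)}{T+2}.
$$
For $q>1$, the same results give, with a constant $c_q>0$,
$$
\frac{\log\big(c_q(T+2)^{-q/2}\,\mathbb E\mathcal W_{T+2}^q\big)}{T+2}\le\liminf_n\gamma_q(V_n)\le\limsup_n\gamma_q(V_n)\le\frac{\log\mathbb E\mathcal W_T^q}{T}.
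$$
Let $T\to\infty$ and use (2.8). Since $\gamma_1=0$, this proves the assertion about $\gamma_q$ for all $q>0$.

Jensen's inequality gives $\psi\le\gamma_q/q$. Therefore $\limsup_n\psi(V_n)\le(q^2-1)/24$, and letting $q\to0$ gives the upper bound for $\psi$.

For the lower bound, Lemma 3.1 shows that the variables $\log Z_T^{V_n}$ are uniformly integrable for fixed $T$. By Lemma 2.1,
$$
\liminf_n\psi(V_n)\ge\frac1T\,\mathbb E\log\mathcal Z_T. \tag{6.2}
$$
Lemma 3.1 and Fatou's lemma also give $\mathbb E\mathcal Z_T^{-1}\le Ce^{CT}$. Thus
$$
\mathbb P\big(T^{-1}\log\mathcal Z_T<-x\big)\le Ce^{(C-x)T},
$$
so the negative parts of $T^{-1}\log\mathcal Z_T$, $T\ge1$, are uniformly integrable.

Fix $a>1/24$. If $\mathcal Z_T<\frac12e^{-aT}$, then the copies of $\mathcal W_T$ that are below $e^{-aT}$ carry at least half of the mixing measure. By Markov's inequality and (2.7),
$$
\mathbb P\big(\mathcal Z_T<\tfrac12e^{-aT}\big)\le2\,\mathbb P\big(\mathcal W_T<e^{-aT}\big)\to0.
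$$
It follows that $\liminf_{T\to\infty}T^{-1}\mathbb E\log\mathcal Z_T\ge-1/24$. In view of (6.2), the proof is complete. ∎

**Corollary 6.3.** *If $Q$ satisfies (A) or (B), then (1.4) holds as $\beta\to0$. In particular, (1.2) holds whenever $F\in L^2$, and (1.3) holds whenever $Q\in L^1$ and $\int Q>0$.*

*Proof.* Set
$$
V_\beta(x)=\beta^2L^2Q(Lx),\qquad f_\beta(x)=\beta^2LF(Lx),
$$
so that $V_\beta=f_\beta'$. By Lemma 2.1 and Theorem 6.2, it suffices to show that $V_\beta$ is admissible along every sequence $\beta\to0$.

Under (B), take $w=0$ and $h=f_\beta$. For every $r>0$,
$$
\int_{-r}^rh^2=\frac{S(rL)}{S(L)}\to1.
$$
Hence $\int_{\varepsilon<|x|<r}h^2\to0$ for $0<\varepsilon<r$. The Cauchy–Schwarz inequality gives $\limsup\int_{-r}^r|h|\le\sqrt{2\varepsilon}$. Since $\varepsilon$ is arbitrary, (4.1) holds.

Under (A), we have $f_\beta(x)=F(Lx)/(2F(L))\to\frac12\operatorname{sgn}x$ pointwise. The convergence also holds in $L^2_{\rm loc}$. Indeed, Potter's bounds [7, Theorem 1.5.6] give an $x_0$ such that, for large $L$,
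$$
|f_\beta(x)|\le C\max(|x|^{1/4},|x|^{-1/4})\qquad\text{when }|x|\ge x_0/L.
$$
The integral of $f_\beta^2$ over $|x|<x_0/L$ is at most $C/(LF(L)^2)$, which tends to zero. Now take $w=p_{1/L}$ and $h(x)=f_\beta(x)-\int_0^xw$. Then $h\to0$ in $L^2_{\rm loc}$, and (4.1) follows.

If $F\in L^2$, then (B) holds with $L^{-1}\sim\beta^4\int F^2$. If $Q\in L^1$ and $\int Q>0$, then (A) holds with $L^{-1}\sim\beta^2\int Q$. ∎

**Corollary 6.4.** *Assume (A) or (B), and let $y>0$. For the polymer with covariance $\beta^2Q$,*
$$
\lim_{\beta\to0}\ \limsup_{t\to\infty}\ \frac1t\log\mathbb P\Big(\log Z_{L^2t}\ge\big(y-\tfrac1{24}\big)t\Big)=-\frac{4\sqrt2}{3}\,y^{3/2}.
$$
*The same holds with $\liminf$ in place of $\limsup$.*

*Proof.* Let $X_t=\log Z_{L^2t}+t/24$ and $\ell_\beta(q)=\lim_tt^{-1}\log\mathbb Ee^{qX_t}$. By Corollary 6.3, $\ell_\beta(q)\to q^3/24$. Chernoff's inequality with $q=\sqrt{8y}$ gives the upper bound.

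For the lower bound, fix $\delta>0$ and let $q=\sqrt{8(y+\delta)}$. The derivative of $q^3/24$ at this point is $y+\delta$. So there is $\eta\in(0,q)$ such that, for all small $\beta$,
$$
\ell_\beta(q+\eta)-\ell_\beta(q)<\eta(y+2\delta),\qquad\ell_\beta(q-\eta)-\ell_\beta(q)<-\eta y.
$$
Under the law with density $e^{qX_t}/\mathbb Ee^{qX_t}$, Chernoff's inequality now shows that $X_t/t\in[y,y+2\delta]$ with probability tending to one. Therefore
$$
\liminf_{t\to\infty}\frac1t\log\mathbb P(X_t\ge yt)\ge\ell_\beta(q)-q(y+2\delta).
$$
Let $\beta\to0$ and then $\delta\to0$. ∎

We close with three examples.

**Example 6.5.** Let $Q(x)=(1-x^2)e^{-x^2/2}$, the covariance of the derivative of a field with Gaussian covariance. Then $F(x)=xe^{-x^2/2}$, and
$$
\psi(\beta^2Q)\sim-\frac{\pi}{96}\beta^8.
$$
More generally, let $Q(x)=\int e^{ikx}s(k)\,dk$, where $s\ge0$ is even and integrable and $s(k)/k\in L^2$. Plancherel's theorem gives
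$$
\psi(\beta^2Q)\sim-\frac{\pi^2}{6}\Big(\int\frac{s(k)^2}{k^2}\,dk\Big)^2\beta^8.
$$
This includes spectral densities that vanish on a neighborhood of the origin. By Lemma 2.1(3), it follows that $\psi(V)<0$ whenever the spectral measure of $V$ has a nonzero absolutely continuous part.

**Example 6.6.** The two contributions can be present together. Let $Q=\varepsilon Q_0+Q_1$ be a sum of covariances, where $Q_0$ is integrable with $\int Q_0=1$, and $Q_1\not\equiv0$ has primitive $F_1\in L^2$. Then, uniformly in $\varepsilon\in[0,1]$,
$$
\psi(\beta^2Q)\sim-\frac1{24}\Big(\varepsilon\beta^2+\beta^4\int F_1^2\Big)^2.
$$
To see this, let $1/L$ be the expression in parentheses and put $a=\varepsilon\beta^2L\in[0,1]$. Take $w=ap_{1/L}$ and $h(x)=\beta^2LF(Lx)-\int_0^xw$. Up to a term tending to zero in $L^2_{\rm loc}$, the function $h$ equals $\beta^2LF_1(Lx)$. The square of the latter has integral $1-a$ and concentrates at the origin. So (4.1) holds along any sequence of parameters with $\beta\to0$, and Theorem 6.2 applies.

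**Example 6.7.** For $0<H<1$, let
$$
Q(x)=\tfrac12\big(|x+1|^{2H}+|x-1|^{2H}-2|x|^{2H}\big)
$$
be the covariance of fractional Gaussian noise. Then $F(x)\sim Hx^{2H-1}$ as $x\to\infty$. We claim that
$$
-\psi(\beta^2Q)\sim
\begin{cases}
\frac1{24}\big(\int F^2\big)^2\beta^8,&0<H<\frac14,\\[3pt]
\frac1{96}\,\beta^8\log^2(1/\beta),&H=\frac14,\\[3pt]
c_H\,\beta^{2/H},&\frac14<H<1,
\end{cases}
$$
with $0<c_H<\infty$. The first line is (1.2). For $H=1/4$, we have $S(x)\sim\frac18\log x$. So (B) holds with $L^{-1}\sim\frac12\beta^4\log(1/\beta)$, which gives the second line.

For $H>1/4$, put $L=\beta^{-1/H}$ and $V_L(x)=\beta^2L^2Q(Lx)$. The spectral measure of $V_L$ is
$$
\mu_L(dk)=b_H|k|^{1-2H}\Big(\frac{\sin(k/2L)}{k/2L}\Big)^2dk,
$$
with a constant $b_H>0$. Fix $L$ and let $L'\to\infty$. By dominated convergence, the mass of $\mu_L-\mu_L\wedge\mu_{L'}$ tends to zero. Two applications of Lemma 2.1(3) give
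$$
\limsup_{L'\to\infty}\psi(V_{L'})\le\psi(V_L).
$$
Hence $\psi(V_L)$ converges to its infimum, which we call $-c_H$. This infimum is negative by Example 6.5. It is finite by Lemma 3.1, because the odd primitive of $V_L$ is bounded by $C|x|^{2H-1}$, which lies in $L^2[-1,1]$. Lemma 2.1(2) now gives the third line.

For $H\ge1/2$, the order $\beta^{2/H}$ is due to Lacoin [13]. Formula (1.3) gives $c_{1/2}=1/24$. We do not have a closed form for the other constants $c_H$.
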